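\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Rrk}{\mathit{R}rk}
\DeclareMathOperator{\eRrk}{e\mathit{R}rk}
\DeclareMathOperator{\dRrk}{d\mathit{R}rk}
\DeclareMathOperator{\poly}{poly}

\title{A Short Proof that High-Rank Tensors\\ Have High-Rank Subtensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be a non-empty family of partitions of $\{1,\dots,d\}$. Karam proved that an order-$d$ tensor of sufficiently large $R$-rank has a subtensor of bounded size with $R$-rank at least $l$. We give a short proof, based on one lemma of linear algebra. It loses no rank: over any field, a tensor with $R$-rank at least $l$ has a subtensor with $R$-rank at least $l$ whose sides have size at most $l^{d!}$. This confirms a conjecture of Karam. From the same lemma we deduce his conjectured version for several tensors, and his theorem on subtensors with pairwise disjoint sides, with a polynomial bound.
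\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The rank of a matrix has several inequivalent extensions to tensors. Besides the classical tensor rank, these include the slice rank, which Tao \cite{Tao} extracted from the solution of the cap-set problem, and the partition rank of Naslund \cite{Naslund}. A matrix has rank at least $l$ exactly when one of its $l\times l$ submatrices does, and one may ask whether the rank of a tensor can likewise be certified by looking at few entries. Karam \cite{Karam} showed that it can, up to a loss in the rank, for a class of ranks containing all three of the above. The purpose of this paper is to give a much simpler proof of his theorem.

We keep the notation of \cite{Karam}. Let $\F$ be any field and let $[d]=\{1,\dots,d\}$. A \emph{box} is a product $Q_1\times\dots\times Q_d$ of finite subsets of $\mathbb{N}$, called its \emph{sides}. An \emph{order-$d$ tensor} is a function $T$ from such a box to $\F$. We write $T(X)$ for the restriction of $T$ to a sub-box $X$, and $x(I)$ for $(x_\alpha)_{\alpha\in I}$. For $y\in Q_d$, the \emph{slice} $T_y$ is the order-$(d-1)$ tensor obtained by setting $x_d=y$.

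\begin{definition}
Let $R$ be a non-empty family of partitions of $[d]$. The \emph{$R$-rank} $\Rrk T$ of an order-$d$ tensor $T$ is the least $r\ge0$ such that $T$ is a sum of $r$ tensors of the form
\[ x\longmapsto\prod_{I\in P}a_I(x(I)), \]
where $P\in R$ and the $a_I$ are $\F$-valued functions. The partition $P$ may vary from one summand to another.
\end{definition}

For the tensor rank, $R$ consists of the partition into singletons. For the slice rank it consists of the partitions $\{\{\alpha\},[d]\setminus\{\alpha\}\}$, and for the partition rank of all partitions into two parts.

The main theorem of \cite{Karam}, Theorem 1.4 there, provides functions $F_{d,R}$ and $G_{d,R}$, independent of the field, such that every tensor with $R$-rank at least $G_{d,R}(l)$ has a subtensor with sides of size at most $F_{d,R}(l)$ and $R$-rank at least $l$. We prove it with $G_{d,R}(l)=l$ and $F_{d,R}(l)=l^{d!}$.

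\begin{theorem}\label{thm:main}
Let $d\ge2$ and $l\ge1$ be integers, let $R$ be a non-empty family of partitions of $[d]$, and let $T:Q_1\times\dots\times Q_d\to\F$ satisfy $\Rrk T\ge l$. Then there are sets $X_\alpha\subset Q_\alpha$ of size at most $l^{d!}$ such that
\[ \Rrk T(X_1\times\dots\times X_d)\ge l. \]
\end{theorem}

That no rank need be lost is Conjecture 11.2 of \cite{Karam}. A small variation of the proof gives the next statement, which settles Conjectures 3.8 and 11.5 of that paper. For $a\in\F^s$ we write $a.T=a_1T_1+\dots+a_sT_s$.

\begin{theorem}\label{thm:multi}
Let $d,l,R$ be as in Theorem \ref{thm:main}, and let $T_1,\dots,T_s:Q_1\times\dots\times Q_d\to\F$. Then there are sets $X_\alpha\subset Q_\alpha$ of size at most $sl^{d!}$ such that
\[ \Rrk (a.T)(X_1\times\dots\times X_d)\ge\min(l,\Rrk a.T)\qquad\text{for every }a\in\F^s. \]
\end{theorem}

Karam also determined when the sets $X_\alpha$ can be chosen pairwise disjoint. Such a subtensor sees no entry in the set $E$ of tuples with a repeated coordinate, which motivates the following definition.

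\begin{definition}
The \emph{essential $R$-rank} $\eRrk T$ is the least $R$-rank of a tensor that agrees with $T$ outside $E$. The \emph{disjoint $R$-rank} $\dRrk T$ is the largest value of $\Rrk T(X)$ over sub-boxes $X$ with pairwise disjoint sides.
\end{definition}

Theorem 1.7 of \cite{Karam}, which is applied in \cite{GowersKaram}, states that $\eRrk T$ is bounded in terms of $\dRrk T$, $d$ and $R$. We recover this too, with a polynomial bound.

\begin{theorem}\label{thm:disjoint}
For each $d\ge2$ there is a constant $C_d$ such that
\[ \eRrk T\le(\dRrk T+2)^{C_d} \]
for every non-empty family $R$ of partitions of $[d]$ and every order-$d$ tensor $T$ over any field.
\end{theorem}

Let us compare the proof with earlier ones. The argument in \cite{Karam} starts from the tensor rank and proceeds by a double induction on $d$ and $R$. Each step splits into three cases, and calls on a version of the theorem for several tensors, an approximation of slices at several scales, and a comparison between two ranks. Two later approaches cover special cases. For the partition rank, Draisma and Karam \cite{DraismaKaram} construct a polynomial equation satisfied by tensors of low rank and solve it for one entry. They obtain $F(l)=O_d(l^{2d})$ and $G(l)=O_d(l^{2d^2})$, so they lose rank, but their exponent in $F$ is better than ours for large $d$. Over a fixed finite field, the well-quasi-ordering theorem of Blatter, Draisma and Rupniewski \cite{BDR} gives subtensors with no loss of rank, but with no explicit bound on their size.

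Our proof has no induction on $R$, no case distinction and no auxiliary rank. We take a minimal subtensor of $R$-rank at least $l$. Deleting any one slice lowers the rank, so all the other slices lie in an ideal with $l-1$ generators that misses the deleted slice. We then map the slices to a space of bounded dimension in such a way that each stays outside its own ideal. Their images are linearly independent, so there are few of them.

Parts of this plan are borrowed. Describing a rank by a subspace containing all the slices is how Karam treats the tensor rank \cite[Section 3]{Karam}, and the language of ideals is standard in work on the strength of polynomials, such as \cite{AH}. Bounding a minimal example through the pairs produced by single deletions is the set-pair method of Bollob\'as \cite{Bollobas}. Projecting in general position and then proving linear independence is Lov\'asz's approach to that method \cite{Lovasz}, and its triangular form is due to Frankl \cite{Frankl}. The ingredient that we believe to be new is Lemma \ref{lem:compress}, which supplies the projection.

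Section \ref{sec:compress} proves that lemma and Section \ref{sec:main} deduces Theorem \ref{thm:main}. These two sections form the whole proof of the main theorem. Sections \ref{sec:multi} and \ref{sec:disjoint} prove Theorems \ref{thm:multi} and \ref{thm:disjoint}, and Section \ref{sec:open} lists some remaining questions. No result of \cite{Karam} is used in any of the proofs.

\section{Compressing ideals with few generators}\label{sec:compress}

Let $V_1,\dots,V_d$ be finite-dimensional vector spaces over a field $\K$. For $J\subset[d]$ put $V_J=\bigotimes_{\alpha\in J}V_\alpha$, with $V_\emptyset=\K$. Tensor factors are always understood to be put back in their natural order.

\begin{definition}
An \emph{$r$-ideal} of $V_{[d]}$ is a subspace of the form
\[ L=\sum_{h=1}^r b_h\otimes V_{[d]\setminus J_h}, \]
where $J_h\subset[d]$ and $b_h\in V_{J_h}$. We call the $b_h$ its \emph{generators}.
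\end{definition}

Generators may be zero, so an $r$-ideal is also an $(r+1)$-ideal. When $V_\alpha=\K^{Q_\alpha}$, the elements of $L$ are the tensors $\sum_h b_h(x(J_h))\,c_h(x([d]\setminus J_h))$ with arbitrary \emph{cofactors} $c_h$.

By a \emph{quotient map} $g:V_{[d]}\to W_{[d]}$ we mean a tensor product of linear surjections $V_\alpha\to W_\alpha$. We also write $g$ for the induced maps $V_J\to W_J$. If $L$ is an $r$-ideal then so is $gL$, with generators $gb_h$.

The next lemma says that non-membership in $r$-ideals survives a reduction to bounded dimension. The bound does not depend on the number $n$ of pairs, and this is what drives both the induction and the application.

\begin{lemma}\label{lem:compress}
Let $\K$ be infinite and let $d,r\ge0$. Let $L_1,\dots,L_n$ be $r$-ideals of $V_{[d]}$, and let $t_i\in V_{[d]}\setminus L_i$ for each $i$. Then there is a quotient map $g:V_{[d]}\to W_{[d]}$ such that $\dim W_\alpha\le(r+1)^{d!}$ for every $\alpha$ and $gt_i\notin gL_i$ for every $i$.
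\end{lemma}

\begin{proof}
We use induction on $d$. For $d=0$ there is nothing to prove, so let $d\ge1$. Suppose that one of the spaces, say $V_d$, has dimension $N>(r+1)^{d!}$. It is enough to find a non-zero $v\in V_d$ such that all $n$ non-memberships survive when $V_d$ is replaced by $V_d/\langle v\rangle$, since we can repeat this step until every space is small enough.

Put $V'=V_{[d-1]}$, so that the replacement has kernel $V'\otimes v$. Call $v$ \emph{bad} for a pair $(t,L)=(t_i,L_i)$ if $t\in L+V'\otimes v$. As $\K$ is infinite, $V_d$ is not a finite union of proper subspaces. It therefore suffices to show that the bad vectors for a single pair do not span $V_d$.

Suppose that they do. Then there are a basis $v_1,\dots,v_N$ of $V_d$ and elements $e_1,\dots,e_N$ of $V'$ such that
\begin{equation}\label{eq:bad}
t-e_k\otimes v_k\in L\qquad\text{for every }k.
\end{equation}
Let $b_h\in V_{J_h}$ be the generators of $L$, and let $M$ be the $r$-ideal of $V'$ generated by those with $d\notin J_h$. Since $M\otimes V_d\subset L$ and $t\notin L$, no $e_k$ lies in $M$. We apply the inductive hypothesis to the $N$ pairs $(e_k,M)$. It gives a quotient map $g:V'\to W'=W_{[d-1]}$ such that each $W_\alpha$ has dimension at most $m=(r+1)^{(d-1)!}$ and no $ge_k$ lies in $gM$. Extend $g$ by the identity on $V_d$.

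Consider $gt$ together with those $gb_h$ for which $d\in J_h$. After choosing bases of $W_1,\dots,W_{d-1}$, each of these at most $r+1$ tensors is an array of at most $m^{d-1}$ vectors of $V_d$. Let $U\subset V_d$ be the span of all these vectors. Then
\[ \dim U\le(r+1)m^{d-1}\le(r+1)^{d!}<N, \]
so some $v_k$ is outside $U$. Choose a linear form $\varphi$ on $W'$ that vanishes on $gM$ but not at $ge_k$, and a linear form $\psi$ on $V_d$ that vanishes on $U$ but not at $v_k$. By the choice of $\psi$, the form $\varphi\otimes\psi$ vanishes at $gt$ and on the multiples of each $gb_h$ with $d\in J_h$. By the choice of $\varphi$, it vanishes on the multiples of the other $gb_h$. Thus it vanishes at $gt$ and on $gL$, but not at $ge_k\otimes v_k$. This contradicts \eqref{eq:bad}.
\end{proof}

\section{Proof for \texorpdfstring{$R$}{R}-rank subtensors}\label{sec:main}

The family $R$ enters our arguments only through the following observation.

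\begin{lemma}\label{lem:slices}
Let $X'=X_1\times\dots\times X_{d-1}$, and let $S:X'\times X_d\to\F$ have $R$-rank at most $r$. Then there is an $r$-ideal $L$ of $\F^{X'}$ that contains every slice $S_y$ and has the following property: for any finite set $Z$, any tensor on $X'\times Z$ whose slices all lie in $L$ has $R$-rank at most $r$.
\end{lemma}

\begin{proof}
Take a decomposition of $S$ into $r$ summands as in the definition of the $R$-rank. Write the $h$th summand as $b_hc_h$, where $c_h$ is the factor that involves $x_d$ and $b_h$ is the product of the other factors. The ideal $L$ generated by $b_1,\dots,b_r$ contains each $S_y=\sum_hb_h\,(c_h)_y$. Conversely, suppose that $S'_y=\sum_hb_h\,c_{h,y}$ for each $y\in Z$. Then $S'=\sum_hb_hc'_h$, where $c'_h(\,\cdot\,,y)=c_{h,y}$, and this decomposition uses the same partitions as that of $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
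Replace $T$ by its restriction to a minimal sub-box $X_1\times\dots\times X_d$ on which its $R$-rank is at least $l$. We bound $|X_d|$; the other sides are treated in the same way.

Let $x\in X_d$. By minimality, deleting the slice $T_x$ leaves a tensor of $R$-rank at most $l-1$. Let $L_x$ be the $(l-1)$-ideal given by Lemma \ref{lem:slices} for that tensor. It cannot contain all the slices of $T$, because $\Rrk T\ge l$. Hence
\[ T_y\in L_x\quad\text{for all }y\ne x,\qquad T_x\notin L_x. \]
These statements concern the solvability of linear equations, so they remain true when we extend scalars to an infinite field containing $\F$.

Now apply Lemma \ref{lem:compress}, in order $d-1$ and with $r=l-1$, to the pairs $(T_x,L_x)$. For each $x$, the subspace $gL_x$ contains every $gT_y$ with $y\ne x$ but does not contain $gT_x$. So the tensors $gT_x$, $x\in X_d$, are linearly independent. They lie in a tensor product of $d-1$ spaces of dimension at most $l^{(d-1)!}$, and therefore
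\[ |X_d|\le l^{(d-1)\cdot(d-1)!}\le l^{d!}.\qedhere \]
\end{proof}

\section{Subtensors for several tensors}\label{sec:multi}

We first put the dimension count of the last proof in a more flexible form, which will also serve in Section \ref{sec:disjoint}. Say that an $n\times n$ array $(t_{ij})$ of elements of $V_{[d]}$ has \emph{width at most $s$} if there are sets $I_1,\dots,I_s\subset[d]$ and tensors $u_{ip}\in V_{I_p}$, $v_{jp}\in V_{[d]\setminus I_p}$ such that
\[ t_{ij}=\sum_{p=1}^s u_{ip}\otimes v_{jp}\qquad\text{for all }i,j. \]

\begin{lemma}\label{lem:triangular}
Over any field, let $(t_{ij})$ be an $n\times n$ array of width at most $s$ in $V_{[d]}$, and let $L_1,\dots,L_n$ be $r$-ideals. If $t_{ij}\in L_j$ whenever $i<j$, and $t_{jj}\notin L_j$ for every $j$, then $n\le s(r+1)^{(d+1)!}$.
\end{lemma}

\begin{proof}
Extend scalars to an infinite field and apply Lemma \ref{lem:compress} to the pairs $(t_{jj},L_j)$. The vectors $u_i=(gu_{i1},\dots,gu_{is})$ lie in $\bigoplus_pW_{I_p}$, which has dimension at most $s(r+1)^{d\cdot d!}$. The linear map
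\[ \bigoplus_pW_{I_p}\to W_{[d]}/gL_j,\qquad (w_1,\dots,w_s)\mapsto\sum_pw_p\otimes gv_{jp}, \]
sends $u_i$ to the class of $gt_{ij}$. It thus vanishes at $u_1,\dots,u_{j-1}$ but not at $u_j$. Hence $u_1,\dots,u_n$ are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
The sets $Q_\alpha$ themselves satisfy the required inequalities. Choose sets $X_\alpha$ that satisfy them with $\sum_\alpha|X_\alpha|$ as small as possible, and restrict all the tensors to their product. By minimality, for each $x\in X_d$ there is $a^x\in\F^s$ such that deleting the slice at $x$ strictly lowers the $R$-rank of $a^x.T$, to a value less than $l$. Lemma \ref{lem:slices} then gives an $(l-1)$-ideal $L_x$ that contains
\[ t_{yx}=(a^x.T)_y=\sum_{p=1}^s(T_p)_y\,a^x_p \]
for all $y\ne x$, but not for $y=x$. This array has width at most $s$, so Lemma \ref{lem:triangular} in order $d-1$ gives $|X_d|\le sl^{d!}$. The same argument applies to every side.
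\end{proof}

\section{Disjoint rank using random colourings}\label{sec:disjoint}

In this section we prove Theorem \ref{thm:disjoint}. We first show that Lemma \ref{lem:triangular} remains true, with a larger bound, when the entries in $E$ are ignored. We then use this to separate the sides of a box one at a time.

We write $\poly(r)$ for any quantity bounded by $(r+2)^C$, where $C$ depends only on the order of the tensors. The letter $E$ denotes the set of tuples with a repeated coordinate, whatever their length. The \emph{ground set} of a box $Y$ is the union of its sides, and $Y-S$ is the box obtained by removing the set $S$ from every side.

\subsection{Ideals away from the diagonal}

Let a tensor $t$ and an $r$-ideal $L$ be defined on boxes containing $Y$. We say that $t$ is \emph{essentially in $L$ on $Y$} if $t$ agrees on $Y\setminus E$ with some element of $L$. This property passes to sub-boxes of $Y$. If it fails, we call $Y$ a \emph{witness} for $(t,L)$. Note that the restriction of an $r$-ideal to a sub-box is again an $r$-ideal.

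\begin{proposition}\label{prop:essential}
The following hold for tensors of each order $d\ge1$.
\begin{enumerate}
\item[(i)] If $L$ is an $r$-ideal, then every witness for $(t,L)$ contains a witness whose ground set has size $\poly(r)$.
\item[(ii)] Let $(t_{ij})$ be an $n\times n$ array of width at most $r+1$, and let $L_1,\dots,L_n$ be $r$-ideals, all on a box $Y$. Suppose that $t_{ij}$ is essentially in $L_j$ on $Y$ whenever $i<j$, but never when $i=j$. Then $n\le\poly(r)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We start with (i) for $d=1$, where $E$ plays no role. Restrict $t$ and $L$ to the given witness. Then $L$ is not the whole space, so its scalar generators are zero and $\dim L\le r$. Hence $L+\langle t\rangle$ restricts injectively to some set of at most $r+1$ points, and this set is a witness. The two implications below complete an induction on $d$.

\medskip
\noindent\textbf{Step 1:} \emph{(i) in order $d$ implies (ii) in order $d$.}
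For each $j$ take a witness for $(t_{jj},L_j)$ inside $Y$ whose ground set $G_j$ has size at most $w=\poly(r)$. Colour the ground set of $Y$ independently and uniformly at random with $k=w^2$ colours. Each $G_j$ receives distinct colours with probability at least $1/2$. So we may fix a colouring $\chi$ that is injective on $G_j$ for at least $n/2$ indices $j$. Discard the other indices.

Let $\Sigma=[k]^d\setminus E$, and apply $\chi$ to tuples coordinatewise. To a tensor $t$ on $Y$ we associate the order-$(d+1)$ tensor
\[ \widehat t:Y\times\Sigma\to\F,\qquad \widehat t(x,\sigma)=t(x)\,\one[\chi(x)=\sigma]. \]
It depends linearly on $t$, and only on the values of $t$ outside $E$. If $b$ is a function of $x(J)$ and $c$ is a function of $x(I)$, where $I=[d]\setminus J$, then
\begin{equation}\label{eq:hat}
\widehat{bc}=\sum_{\pi\in[k]^I}b^\pi c_\pi,
\end{equation}
where
\begin{align*}
b^\pi(x(J),\sigma)&=b(x(J))\,\one[\chi(x(J))=\sigma(J)]\,\one[\sigma(I)=\pi],\\
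c_\pi(x(I))&=c(x(I))\,\one[\chi(x(I))=\pi].
\end{align*}
For an $r$-ideal $L$ with generators $b_h$, let $\widehat L$ be the $(rk^d)$-ideal generated by all the $b_h^\pi$. By \eqref{eq:hat}, the array $(\widehat t_{ij})$ has width at most $(r+1)k^d$, and $\widehat t_{ij}\in\widehat L_j$ for $i<j$.

In the other direction, suppose that $\widehat t\in\widehat L$, say $\widehat t=\sum_{h,\pi}b_h^\pi f_{h,\pi}$, where $f_{h,\pi}$ is a function of $x(I_h)$ and $I_h=[d]\setminus J_h$. For any $x\in Y$ with $\chi(x)\in\Sigma$, evaluating at $(x,\chi(x))$ gives
\[ t(x)=\sum_hb_h(x(J_h))\,f_{h,\chi(x(I_h))}(x(I_h)). \]
The right-hand side defines an element of $L$. Now every point $x\notin E$ of the $j$th witness has $\chi(x)\in\Sigma$, so it follows that $\widehat t_{jj}\notin\widehat L_j$. Lemma \ref{lem:triangular} in order $d+1$ gives
\[ n/2\le(r+1)k^d(rk^d+1)^{(d+2)!}=\poly(r). \]

\medskip
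\noindent\textbf{Step 2:} \emph{(i) and (ii) in order $d-1$ imply (i) in order $d$.}
Restrict everything to a minimal witness $Y'\times Y_d$ inside the given one. By symmetry it suffices to bound $|Y_d|$. As in Lemma \ref{lem:compress}, let $M$ be the $r$-ideal on $Y'$ generated by the generators $b_h$ of $L$ with $d\notin J_h$.

Let $q\in Y_d$. By minimality, $t$ is essentially in $L$ on $Y'\times(Y_d\setminus\{q\})$. So there are cofactors $c_h^q$, for the $h$ with $d\in J_h$, such that
\[ t_{yq}=t_y-\sum_{h:\,d\in J_h}(b_h)_y\,c_h^q \]
is essentially in $M$ on $Y'-\{y\}$ for every $y\ne q$. This must fail for $y=q$. Indeed, the cofactors of the generators of $M$ can be chosen separately for each $y$, so otherwise $t$ would be essentially in $L$ on $Y'\times Y_d$. By (i), the pair $(t_{qq},M)$ has a witness inside $Y'-\{q\}$ whose ground set $G_q$ has size at most $w=\poly(r)$.

Form a graph on $Y_d$ by joining each $q$ to the elements of $G_q\cap Y_d$. It has no loops and has average degree at most $2w$, so by Tur\'an's theorem it has an independent set $S$ with $|S|\ge|Y_d|/(2w+1)$. The box $Y'-S$ contains the witness chosen for each $q\in S$, and is contained in $Y'-\{y\}$ for each $y\in S$. The array $(t_{yq})_{y,q\in S}$ has width at most $r+1$. Applying (ii) on $Y'-S$, with every ideal equal to $M$, we get $|S|\le\poly(r)$. Hence $|Y_d|\le\poly(r)$.
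\end{proof}

\subsection{Separating the sides one at a time}

The last step makes a greedy choice and then discards boundedly many slices. In this it follows the outline of the matrix case \cite[Proposition 4.1]{Karam}, which Karam credits to a sketch by Sauermann. The random colouring above is also a familiar device; compare \cite[Lemma 10.10]{Karam}.

\begin{proof}[Proof of Theorem \ref{thm:disjoint}]
Call a side of a box \emph{isolated} if it is disjoint from all the other sides. Let $\rho_k$ be the largest value of $\eRrk T(Y)$ over the sub-boxes $Y$ with at most $k$ non-isolated sides. Then $\rho_0=\dRrk T$ and $\rho_d=\eRrk T$, so it suffices to prove that $\rho_k\le\poly(\rho_{k-1})$ for each $k\in[d]$.

Put $r=\rho_{k-1}$, and let $Y=Y'\times Y_d$ have exactly $k$ non-isolated sides. After relabelling the coordinates we may assume that $Y_d$ is one of them. Isolated sides stay isolated in sub-boxes, so the definition of $r$ gives two facts.
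\begin{enumerate}
\item[(a)] For every $A\subset Y_d$, the essential $R$-rank of $T$ on $(Y'-A)\times A$ is at most $r$.
\item[(b)] If $Y_\alpha$ is not isolated and $q\in Y_\alpha$, then the essential $R$-rank of $T$ on $\{x\in Y:x_\alpha=q\}$ is at most $r$. Indeed, deleting $q$ from the other sides isolates the side $\{q\}$ and removes only points of $E$.
\end{enumerate}

We construct elements $q_1,q_2,\dots$ of $Y_d$ and sets $G_1,G_2,\dots$ as follows. At step $j$ put
\[ A_j=\{q_1,\dots,q_{j-1}\},\qquad Z_j=A_j\cup G_1\cup\dots\cup G_{j-1}. \]
By (a), some tensor of $R$-rank at most $r$ on $(Y'-A_j)\times A_j$ agrees with $T$ outside $E$. Let $L_j$ be the $r$-ideal on $Y'-A_j$ that Lemma \ref{lem:slices} gives for this tensor, taking $L_1=0$. Thus $T_{q_i}$ is essentially in $L_j$ on $Y'-A_j$ for all $i<j$. Suppose that there is $q\in Y_d\setminus Z_j$ such that $Y'-(A_j\cup\{q\})$ is a witness for $(T_q,L_j)$. Then we set $q_j=q$ and use Proposition \ref{prop:essential}(i) to choose, inside that box, a witness whose ground set $G_j$ has size $\poly(r)$. If there is no such $q$, we stop.

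Say that we stop at step $n+1$, and write $A,Z,L$ for $A_{n+1},Z_{n+1},L_{n+1}$. Each $G_j$ avoids $q_1,\dots,q_j$ by its choice, and avoids each later $q_i$ because $G_j\subset Z_i$. So all $n$ witnesses lie in $Y'-A$. Proposition \ref{prop:essential}(ii), applied on this box to the array $t_{ij}=T_{q_i}$ of width at most $1$, gives $n\le\poly(r)$. Consequently $|Z|\le\poly(r)$.

Since we stopped, for each $q\in Y_d\setminus Z$ some element of $L$ agrees with $T_q$ on $(Y'-(A\cup\{q\}))\setminus E$. Take these elements as the slices of a tensor on
\[ B=(Y'-A)\times(Y_d\setminus Z). \]
This tensor agrees with $T$ on $B\setminus E$, and has $R$-rank at most $r$ by Lemma \ref{lem:slices}.

Finally, $B$ is obtained from $Y$ by at most $d|Z|$ successive deletions of one element from one side. Each such side is non-isolated in $Y$: it is either $Y_d$ or a side that meets $A\subset Y_d$. By (b), each deletion removes a box on which $T$ has essential $R$-rank at most $r$. These boxes and $B$ partition $Y$, and extending a tensor by zero to a larger box does not change its $R$-rank. Summing over the pieces gives
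\[ \eRrk T(Y)\le r(1+d|Z|)=\poly(r).\qedhere \]
\end{proof}

\section{Open problems}\label{sec:open}

We have not tried to optimise the exponent in Theorem \ref{thm:main}. For $d=2$ the proof gives sides of size at most $l$, which is the statement for matrices. This size is not enough in general, by an example of Gowers for the slice rank \cite[Section 2]{Karam}. Karam conjectures that sides of size $O_d(l)$ suffice to retain a constant fraction of the rank, and that the essential and disjoint ranks are within a constant factor of each other \cite[Conjectures 11.1 and 11.7]{Karam}. The first of these is also relevant to the work of Bri\"et and Castro-Silva on random restrictions \cite{BCS}. Our results settle neither, but they suggest a stronger form of the first.

\begin{question}
Does Theorem \ref{thm:main} hold with sides of size $O_d(l)$?
\end{question}

Sharpening Lemma \ref{lem:triangular} would not be enough for this. For $z\in[m]^d$, let $t_z$ be the indicator function of $z$, and let $L_z$ be generated by the $d(m-1)$ functions $\one[x_\alpha=y]$ with $y\ne z_\alpha$. Then $t_{z'}\in L_z$ exactly when $z'\ne z$. So the exponent of $r$ in that lemma must be at least $d$, even for $s=1$. This still leaves a wide gap.

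\begin{question}
Does Lemma \ref{lem:triangular} hold with an exponent that is polynomial in $d$?
\end{question}

\end{document}
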